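\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\usepackage{bm}
\def\up{\uparrow}
\def\dwn{\downarrow}

\begin{document}
\title{Loss-Induced Spin-Wave Instability below the Stoner Point in a Polarized Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the momentum and time dependence of the transverse spin susceptibility of a polarized repulsive Fermi gas with two-body loss.
Spin conservation excludes the uniform dynamical instability obtained earlier from a non-Hermitian effective theory.
Within a random phase approximation that respects this conservation law, we show that the loss instead destabilizes spin waves of finite wavelength in a gas that would otherwise be stable.
The threshold is found in closed form.
As atoms are lost, it falls from $k_\up a=\pi/(1+r)$ toward $\pi/(1+r+r^2)$, where $r=k_\dwn/k_\up$ is the ratio of the Fermi momenta.
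At weak polarization this is two thirds of the Stoner value.
All loss-induced unstable modes have wave numbers between $k_\up-k_\dwn$ and $1.8(k_\up-k_\dwn)$.
Longer waves are not amplified at any loss rate, while for slow loss the gain of the unstable modes is exponential in the inverse loss rate.
\end{abstract}
\maketitle

{\it Introduction}---
Ultracold atoms allow one to tune inelastic collisions as well as elastic ones~\cite{Bloch,Tomita}.
Particle loss has thereby become a control parameter of quantum many-body systems.
For spin-1/2 fermions, $s$-wave two-body loss removes only singlet pairs, so that it acts directly on the magnetic state of the surviving atoms~\cite{FossFeig,Sponselee}.
\par
This connection is of particular interest for itinerant ferromagnetism~\cite{Stoner}.
Experiments on repulsive Fermi gases are accompanied by the decay of atoms into molecules~\cite{Jo,Sanner}.
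They have revealed metastable magnetic domains~\cite{Valtolina} and a heterogeneous state of atoms and pairs~\cite{Scazza}.
It is thus natural to ask whether loss can by itself produce magnetic heterogeneity, and on what length scale.
\par
For a closed gas, the growth of spin fluctuations after a quench has been studied in the random phase approximation (RPA)~\cite{Babadi,Pekker}.
Sodemann, Pesin, and MacDonald showed that the transverse instability of a polarized gas occurs at wave numbers above the mismatch of the Fermi momenta, through emission of a magnon together with a particle-hole pair~\cite{Sodemann}.
Conduit and Altman included three-body loss in a gas close to equilibrium, and obtained a shifted phase boundary and damped spin waves~\cite{Conduit}.
For two-body loss, the damping of a single spin flip in a saturated ferromagnet is known on lattices~\cite{Nakagawa,Yoshida}, and rate equations~\cite{Rosso} and Green's function schemes~\cite{Blommel} are available.
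The partially polarized repulsive gas was considered by Tajima and Iida~\cite{TI}.
Their non-Hermitian RPA gave a growing mode at zero momentum, which they interpreted as a tendency toward heterogeneity.
They left open the momentum dependence of the time-dependent susceptibility, and with it the spatial scale.
\par
In this work, we solve this problem for the Lindblad equation of Ref.~\cite{TI}.
We first show, without approximation, that the zero-momentum mode cannot grow.
We then linearize the Hartree-Fock equation around the decaying gas and bound the susceptibility for arbitrary loss rate.
Our main result is that the nonthermal distribution left by the loss drives the instability of Ref.~\cite{Sodemann} into a range of couplings where the closed gas is stable.
We derive the threshold, the range of unstable wave numbers, and the gain.
\par
{\it Lindblad equation and spin conservation}---
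Setting $\hbar$ and the volume to unity, we consider~\cite{Lindblad}
\begin{eqnarray}
\frac{d\rho}{dt}&=&{\cal L}\rho=-i[H,\rho]
+\gamma\!\int\! d^3\bm{x}\Bigl(B\rho B^\dag-\frac{1}{2}\{B^\dag B,\rho\}\Bigr),\cr
H&=&H_0+g\int d^3\bm{x}\,B^\dag B,
\label{Lind}
\end{eqnarray}
where $H_0=\sum_{\bm{k},\sigma}\varepsilon_{\bm{k}}c^\dag_{\bm{k},\sigma}c_{\bm{k},\sigma}$, $\varepsilon_{\bm{k}}=k^2/2m$, and $B=\psi_\dwn(\bm{x})\psi_\up(\bm{x})$.
A spin-independent momentum cutoff is understood.
The complex-valued interaction is $U=g-i\gamma/2$, and we treat $g>0$ and $\gamma>0$ as independent parameters.
The densities are denoted by $N_\sigma$, with $N=N_\up+N_\dwn$ and $M=N_\up-N_\dwn>0$.
\par
Because the gas is not stationary, the transverse susceptibility depends on two times $t\geq t'$:
\begin{eqnarray}
\chi(\bm{q};t,t')=i\,{\rm Tr}\left\{S^+_{\bm{q}}e^{{\cal L}(t-t')}[S^-_{\bm{q}},\rho(t')]\right\},
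\label{chi}
\end{eqnarray}
where $S^+_{\bm{q}}=(S^-_{\bm{q}})^\dag=\sum_{\bm{k}}c^\dag_{\bm{k},\up}c_{\bm{k}+\bm{q},\dwn}$.
The total spin commutes with $H$, $B$, and $B^\dag$, and is therefore conserved~\cite{FossFeig}.
Together with $\langle[S^+_{\bm{0}},S^-_{\bm{0}}]\rangle=M$, this gives the exact relation
\begin{eqnarray}
\chi(\bm{0};t,t')=iM.
\label{Ward}
\end{eqnarray}
The pole found in Ref.~\cite{TI}, $\Omega=\varepsilon_{{\rm F},\up}-\varepsilon_{{\rm F},\dwn}-UM$, has ${\rm Im}\,\Omega>0$ and is incompatible with Eq.~(\ref{Ward}).
It equals the difference of the complex chemical potentials $\mu_\sigma=\varepsilon_{{\rm F},\sigma}+UN_{-\sigma}$ introduced there.
It thus describes the conserved mode multiplied by $e^{-i(\mu_\up-\mu_\dwn)t}$, a factor that is absent from the evolution (\ref{Lind}).
\par
Growth of $\chi$ at nonzero $\bm{q}$, in contrast, does signal heterogeneity.
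Let ${\cal S}(\bm{q},t)=\langle\{S^+_{\bm{q}},S^-_{\bm{q}}\}\rangle_t$ be the structure factor.
We have $\chi=i\langle[A,S^-_{\bm{q}}]\rangle_{t'}$ with $A=e^{{\cal L}^\dag(t-t')}S^+_{\bm{q}}$.
The Schwarz inequality for unital completely positive maps~\cite{Choi} gives $\langle\{A,A^\dag\}\rangle_{t'}\leq{\cal S}(\bm{q},t)$, and the Cauchy-Schwarz inequality then yields
\begin{eqnarray}
|\chi(\bm{q};t,t')|^2\leq{\cal S}(\bm{q},t)\,{\cal S}(\bm{q},t').
\label{struct}
\end{eqnarray}
A large response therefore implies large spontaneous spin fluctuations at the same wave vector.
\par
{\it Conserving random phase approximation}---
For any operator $O$, Eq.~(\ref{Lind}) gives
\begin{eqnarray}
\frac{d\langle O\rangle}{dt}&=&i\langle[H_0,O]\rangle\cr
&&+\,i\!\int\! d^3\bm{x}\left\langle U[B^\dag,O]B+U^*B^\dag[B,O]\right\rangle.
\end{eqnarray}
We apply this to $\varrho_{\sigma\sigma'}(\bm{x},\bm{x}')=\langle\psi^\dag_{\sigma'}(\bm{x}')\psi_\sigma(\bm{x})\rangle$ and factorize the four-point functions by Wick's theorem.
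The result is the Hartree-Fock equation for two-body loss (see also Ref.~\cite{Blommel}),
\begin{eqnarray}
i\partial_t\varrho=h\varrho-\varrho h^\dag,\quad
h=-\frac{\nabla^2}{2m}+U({\rm tr}\,n-n),
\label{HF}
\end{eqnarray}
where $n(\bm{x})=\varrho(\bm{x},\bm{x})$ is a $2\times2$ spin matrix.
This is the only approximation that we make.
Like the RPA of Ref.~\cite{TI}, it omits the redistribution of momenta by elastic collisions.
It becomes exact in a many-flavor extension of the model~\cite{Note}.
\par
We start from two zero-temperature Fermi seas with densities $N^0_\sigma=k_\sigma^3/6\pi^2$, and define
\begin{eqnarray}
r=k_\dwn/k_\up\in(0,1),\qquad Q=k_\up-k_\dwn.
\end{eqnarray}
For a uniform gas, Eq.~(\ref{HF}) reduces to $\partial_tf_\sigma(\bm{k})=-\gamma N_{-\sigma}f_\sigma(\bm{k})$ for the momentum distributions, which reproduces the rate equation of Ref.~\cite{TI}.
The Fermi momenta do not change.
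Instead, the majority and minority seas acquire uniform occupations
\begin{eqnarray}
\alpha=\beta e^{\gamma Mt},\qquad
\beta=\frac{M}{N_\up^0e^{\gamma Mt}-N^0_\dwn},
\label{ab}
\end{eqnarray}
respectively.
Conservation of $M$ reads $\alpha-\beta=(1-\beta)(1-r^3)$.
If $\gamma$ depends on time, $\gamma t$ is replaced by $\int\gamma\,dt$.
\par
Linearizing Eq.~(\ref{HF}) in $\phi_{\bm{k}}=\langle c^\dag_{\bm{k},\up}c_{\bm{k}+\bm{q},\dwn}\rangle$, we find
\begin{eqnarray}
i\partial_t\phi_{\bm{k}}&=&(\varepsilon_{\bm{k}+\bm{q}}-\varepsilon_{\bm{k}}+UN_\up-U^*N_\dwn)\phi_{\bm{k}}\cr
&&-\left[Uf_\up(\bm{k})-U^*f_\dwn(\bm{k}+\bm{q})\right]s,
\end{eqnarray}
where $s=\sum_{\bm{k}}\phi_{\bm{k}}$.
Both $U$ and $U^*$ appear, and this is what preserves Eq.~(\ref{Ward}).
We now integrate over the components of $\bm{k}$ perpendicular to $\bm{q}$ and call the parallel one $p$.
The two distributions become
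\begin{eqnarray}
F_\up=\frac{\alpha(k_\up^2-p^2)_+}{8\pi^2},\quad
F_\dwn=\frac{\beta[k_\dwn^2-(p+q)^2]_+}{8\pi^2},
\end{eqnarray}
where $(\cdots)_+$ is the positive part.
With $F=F_\up+F_\dwn$, $G=F_\up-F_\dwn$, and $\Delta(p)=(qp+q^2/2)/m$, we obtain
\begin{eqnarray}
\partial_t\phi=-\Bigl(i\Delta+igM+\frac{\gamma N}{2}\Bigr)\phi+\Bigl(igG+\frac{\gamma F}{2}\Bigr)s.
\label{lin}
\end{eqnarray}
Here $s=\int dp\,\phi$, $\int dp\,F=N$, and $\int dp\,G=M$.
The susceptibility (\ref{chi}) is $\chi=is(t)$ for the initial condition $\phi=G$ at time $t'$.
\par
{\it Bounds at arbitrary loss rate}---
Equation (\ref{lin}) admits two bounds that hold for all couplings and all times.
For $q\leq Q$, the displaced minority sphere lies inside the majority one, and $F_\dwn\leq2rF_\up/(1+r)$.
Hence $G\geq0$ and $F/G$ is bounded.
We define $E=\int dp\,|\phi|^2/G$ and use $\partial_tG=-\gamma(NG-MF)/2$.
The terms containing $\Delta$ and $g$ drop out of $dE/dt$, leaving
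\begin{eqnarray}
\frac{dE}{dt}&=&-\frac{\gamma N}{2}E+\gamma\!\int\! dp\,F\Bigl[{\rm Re}\frac{s\phi^*}{G}-\frac{M|\phi|^2}{2G^2}\Bigr]\cr
&=&-\frac{\gamma}{2}\int dp\,(MF+NG)\left|\frac{\phi}{G}-\frac{s}{M}\right|^2\leq0.
\end{eqnarray}
Since $|s|^2\leq ME$ and $E(t')=M$, we conclude that
\begin{eqnarray}
|\chi(\bm{q};t,t')|\leq M\qquad(q\leq Q).
\label{long}
\end{eqnarray}
The absence of amplification thus extends from $q=0$ up to the mismatch of the Fermi momenta.
\par
For general $q$, we write $\phi=\phi_\up-\phi_\dwn$.
The parts $\phi_\up$ and $\phi_\dwn$ start from $F_\up$ and $F_\dwn$, and obey Eq.~(\ref{lin}) with its last term replaced by $iUF_\up s$ and $iU^*F_\dwn s$, respectively.
For $s_\sigma=\int dp\,\phi_\sigma$ and $E_\sigma=\int dp\,|\phi_\sigma|^2/F_\sigma$, one finds
\begin{eqnarray}
\frac{dE_\sigma}{dt}=-\gamma\left(N_\sigma E_\sigma-|s_\sigma|^2\right)-2{\rm Re}\left(iUs_\dwn s_\up^*\right).
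\end{eqnarray}
Because $|s_\sigma|^2\leq N_\sigma E_\sigma$, the sum $\sqrt{E_\up}+\sqrt{E_\dwn}$ grows at a relative rate of at most $|U|\sqrt{N_\up N_\dwn}$.
We integrate this rate using $dN_\dwn=-\gamma N_\up N_\dwn dt$, and use $E_\sigma(t')=N_\sigma(t')\leq N_\up^0$, to obtain
\begin{eqnarray}
|\chi(\bm{q};t,t')|\leq2N_\up^0\left(\frac{1+r^{3/2}}{1-r^{3/2}}\right)^{|U|/\gamma}.
\label{all}
\end{eqnarray}
Under constant loss the total gain is therefore finite.
For the on-shell $T$-matrix $U\propto1/(1+ika_s)$ of Ref.~\cite{TI}, with scattering length $a_s$ and mean relative momentum $k$, the exponent is at most $1/\sqrt{2}$ once $ka_s\geq1$.
A large gain at appreciable polarization requires either $\gamma\ll g$ or a loss that is later switched off.
We now show that it can occur in both cases.
\par
{\it Loss-induced dynamical instability}---
We first fix $\alpha$ and $\beta$ and put $\gamma=0$ in Eq.~(\ref{lin}).
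This describes the gas after a loss pulse of any strength, and also gives the instantaneous modes under slow loss.
A solution proportional to $e^{-i\omega t}$, with $\omega=gM+\Delta(u)$, requires
\begin{eqnarray}
\Pi(u)\equiv\int dp\,\frac{G(p)}{p-u}=\frac{q}{gm}.
\label{root}
\end{eqnarray}
A root with ${\rm Im}\,u>0$ is a pole of the susceptibility with growth rate $\Gamma=(q/m){\rm Im}\,u$.
We define the coupling $g_c$ by
\begin{eqnarray}
\frac{1}{g_c}=\frac{m(\alpha k_\up^2-\beta k_\dwn^2)}{4\pi^2Q}
=\frac{\beta}{g_0}+\frac{1-\beta}{g_*},
\label{gc}
\end{eqnarray}
where
\begin{eqnarray}
g_0=\frac{4\pi^2}{mk_\up(1+r)},\qquad
g_*=\frac{4\pi^2}{mk_\up(1+r+r^2)}.
\label{g0}
\end{eqnarray}
Our central result is that {\it there is no unstable mode for $g\leq g_c$, whereas an interval of wave numbers is unstable for $g_c<g\leq g_0$}.
Here $g_0$ is the threshold of the closed gas ($\beta=1$), whose instability was analyzed in Ref.~\cite{Sodemann}.
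A gas with $g_*<g\leq g_0$ is stable in the absence of loss, but becomes unstable as soon as
\begin{eqnarray}
\beta<\frac{1/g_*-1/g}{1/g_*-1/g_0}.
\label{onset}
\end{eqnarray}
In terms of $a=mg/4\pi$, the threshold drops from $k_\up a=\pi/(1+r)$ toward $\pi/(1+r+r^2)$.
For $r\rightarrow1$, these are the Stoner value $\pi/2$ and $\pi/3$.
A weakly polarized gas at 80\% of the Stoner coupling, for example, becomes unstable when half of its atoms have been lost.
\par
To derive this result, we adapt the Penrose analysis of plasma instabilities~\cite{Penrose}.
For $q\leq Q$ we have $G\geq0$, so that ${\rm Im}\,\Pi>0$ in the upper half plane and there is no root.
For $Q<q<k_\up+k_\dwn$, the two supports overlap on $[-k_\up,k_\dwn-q]$.
There $G$ is a concave polynomial, negative at the left end and positive at the right end.
It thus changes sign at a single point $p_0$, with $G'(p_0)>0$.
For $q\geq k_\up+k_\dwn$ we take $p_0=-k_\up$.
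In both cases $(p-p_0)G(p)\geq0$ for all $p$.
\par
Let $u$ be an unstable root.
The imaginary part of Eq.~(\ref{root}) gives $\int dp\,G/|p-u|^2=0$, so that the real part becomes $\int dp\,(p-p_0)G/|p-u|^2=q/gm$.
Expanding $|p-u|^2$ around $p_0$ and using both relations, we find
\begin{eqnarray}
\Pi(p_0)-\frac{q}{gm}=\int dp\,\frac{|u-p_0|^2\,G}{(p-p_0)|p-u|^2}>0.
\label{nec}
\end{eqnarray}
Moreover, Eq.~(\ref{root}) is equivalent to
\begin{eqnarray}
u=p_0+\frac{gm}{q}\left[\int dp\,\frac{(p-p_0)G}{p-u}-M\right].
\end{eqnarray}
The right side maps the upper half plane into itself and is not the identity.
By the Schwarz lemma, an unstable root is therefore unique and simple.
\par
We next evaluate $\Pi(p_0)$ for $Q<q<k_\up+k_\dwn$.
We write $p_0=-k_\up y_\up$ and $p_0+q=-k_\dwn y_\dwn$ with $y_\sigma=\tanh\theta_\sigma$, and put $K_\up=\sqrt{\alpha}k_\up$ and $K_\dwn=\sqrt{\beta}k_\dwn$.
The definition of $p_0$ then reads
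\begin{eqnarray}
w\equiv\frac{K_\up^2}{\cosh^2\theta_\up}=\frac{K_\dwn^2}{\cosh^2\theta_\dwn},\quad
q=k_\up y_\up-k_\dwn y_\dwn,
\label{w}
\end{eqnarray}
which implies $\theta_\up>|\theta_\dwn|$.
The principal-value integral of $(1-z^2)/(z+\tanh\theta)$ over $-1<z<1$ is $2(\tanh\theta+\theta/\cosh^2\theta)$, and hence
\begin{eqnarray}
4\pi^2\Pi(p_0)=w(\theta_\up-\theta_\dwn)+K_\up^2y_\up-K_\dwn^2y_\dwn.
\label{Pi}
\end{eqnarray}
Since $w\sinh(\theta_\up-\theta_\dwn)=K_\up K_\dwn(y_\up-y_\dwn)$, the inequality $\theta<\sinh\theta$ for $\theta>0$ gives
\begin{eqnarray}
4\pi^2\Pi(p_0)&<&(K_\up+K_\dwn)(K_\up y_\up-K_\dwn y_\dwn)\cr
&\leq&(K_\up^2-K_\dwn^2)\frac{q}{Q}=\frac{4\pi^2q}{g_cm}.
\label{upper}
\end{eqnarray}
In the second line we used that $(y_\up-\kappa y_\dwn)/(1-\kappa)$ increases with $\kappa$, and that $K_\dwn/K_\up\leq r$.
For $q\geq k_\up+k_\dwn$, $\Pi(-k_\up)$ decreases with $q$, so that the bound continues to hold.
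Equations (\ref{nec}) and (\ref{upper}) exclude an instability for $g\leq g_c$.
\par
Suppose now that $g_c<g\leq g_0$.
As $q\rightarrow Q$, both $y_\sigma$ tend to 1, the first term of Eq.~(\ref{Pi}) vanishes, and $\Pi(p_0)\rightarrow q/g_cm>q/gm$.
At $q=k_\up+k_\dwn$, on the other hand, $4\pi^2\Pi(p_0)=K_\up^2+K_\dwn^2<q^2$, which means $\Pi(p_0)<q/g_0m$.
The difference $d=\Pi(p_0)-q/gm$ thus has a first zero $q_2$ between these wave numbers, and is positive for $Q<q<q_2$.
Because $G$ is a polynomial near $p_0$, $\Pi$ continues analytically through the real axis there, with ${\rm Im}\,\Pi'(p_0)=\pi G'(p_0)>0$.
Close to $q_2$, Eq.~(\ref{root}) then has the root $u=p_0-d/\Pi'(p_0)+O(d^2)$, for which
\begin{eqnarray}
\Gamma=\frac{q}{m}\frac{\pi G'(p_0)}{|\Pi'(p_0)|^2}\,d+O(d^2).
\end{eqnarray}
This is positive on an interval below $q_2$, which completes the derivation.
The same argument applies to the closed gas for $g$ slightly above $g_0$.
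Being simple and off the real axis, the root also survives a small change of $G$, such as that due to a low initial temperature.
No instability occurs in the density and longitudinal spin channels for $g\leq g_0$~\cite{Note2}.
\par
The origin of the lowered threshold is as follows.
In the region $G<0$, minority atoms can flip into empty majority states and emit magnons, much as in the spin-wave amplification proposed by Berger~\cite{Berger}.
This region exists only for $q>Q$.
To make use of it, the magnon must stay outside the absorbing continuum up to $q=Q$.
Initially the magnetization is carried by the shell $k_\dwn<k<k_\up$, and for $g<g_0$ the magnon is absorbed too early.
The loss makes $\alpha>\beta$ and so spreads the same magnetization over the whole majority sphere.
This increases $\Pi(-k_\up)$ at $q=Q$, and keeps the magnon discrete up to larger $q$.
\par
The effect is stronger in two dimensions, where $F_\sigma$ is a semicircle.
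The sign change of $G$ is again unique because $F_\up^2-F_\dwn^2$ is concave on the overlap.
Equation (\ref{Pi}) is replaced by $2\pi\Pi(p_0)=\alpha k_\up y_\up-\beta k_\dwn y_\dwn$, still with $y_\up>|y_\dwn|$.
The same steps, with $\alpha-\beta=(1-\beta)(1-r^2)$, give $g_0=2\pi/m$ and $g_c=g_0/[1+(1-\beta)r]$.
The threshold can thus fall to half of the Stoner value.
\par
{\it Spatial scale and gain}---
Returning to three dimensions, we ask which wavelengths grow.
Since the first inequality in Eq.~(\ref{upper}) is strict for $q>Q$, the instability sets in at $q=Q$.
For all $g_c<g\leq g_0$, the unstable modes remain confined to
\begin{eqnarray}
Q<q<1.2\,\frac{g}{g_*}\,Q<1.8\,Q.
\label{band}
\end{eqnarray}
To see this, we put $\lambda=\sqrt{\beta/\alpha}\leq1$ and note that
\begin{eqnarray}
\theta_\up-\theta_\dwn\leq\lambda\sinh(\theta_\up-\theta_\dwn)+(1-\lambda^2)\theta_\up.
\label{ineq}
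\end{eqnarray}
For $\theta_\dwn\geq0$, this follows from $\sinh\theta\geq\theta$ and $1-\lambda^2\geq1-\lambda$.
For $\theta_\dwn<0$, Eq.~(\ref{w}) gives $\lambda\cosh\theta_\up=r^{-1}\cosh\theta_\dwn\geq1$, so that $\lambda\sinh(\theta_\up-\theta_\dwn)\geq\lambda\theta_\up-\theta_\dwn$, and Eq.~(\ref{ineq}) follows again.
Substituting it into Eq.~(\ref{Pi}), we obtain
\begin{eqnarray}
m\Pi(p_0)\leq\frac{\beta q}{g_0}+\frac{(1-\beta)Q}{g_*}\left(\tanh\theta_\up+\frac{\theta_\up}{\cosh^2\theta_\up}\right).
\end{eqnarray}
The bracket is largest at $\theta_\up\tanh\theta_\up=1$, where it equals $\theta_\up<1.2$.
With this constant, the bound extends to $q\geq k_\up+k_\dwn$ as before.
Combining it with Eq.~(\ref{nec}), $g\leq g_0$, and $g_0/g_*<3/2$ gives Eq.~(\ref{band}).
The wavelength of the growing spin texture is therefore $2\pi/(k_\up-k_\dwn)$ to within a factor of 1.8.
\par
It remains to show that the instantaneous modes govern the response under continuous loss.
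We introduce the slow time $\tau=\gamma t$, and assume that for a given $q$ the unstable root exists throughout $\tau_1\leq\tau\leq\tau_2$.
By continuity, such $q$ and intervals exist whenever Eq.~(\ref{onset}) holds.
Then, for $\gamma\rightarrow0$,
\begin{eqnarray}
\ln\frac{|\chi(\bm{q};\tau_2/\gamma,\tau_1/\gamma)|}{M}=\frac{1}{\gamma}\int_{\tau_1}^{\tau_2}d\tau\,\Gamma(q,\tau)+O(1).
\label{gain}
\end{eqnarray}
This is an adiabatic theorem for a dominant eigenvalue, of the type established in Ref.~\cite{Nenciu}, and we give a direct argument.
\par
On square-integrable functions of $p\in[-k_\dwn-q,k_\up]$, Eq.~(\ref{lin}) has the form $\partial_t\phi=[{\cal A}(\tau)+O(\gamma)]\phi$, with ${\cal A}$ bounded and smooth in $\tau$.
Since ${\cal A}$ is a rank-one perturbation of an anti-Hermitian multiplication operator, its only spectrum in the right half plane is the simple eigenvalue $-i\omega$.
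The right and left eigenvectors are $G/(p-u)$ and $1/(p-u)$.
By Eq.~(\ref{root}), the former has $s\neq0$, and the latter has a nonzero overlap with the initial value $G$.
Let $P(\tau)$ be the spectral projection.
A contour integral of the resolvent gives $\|e^{T{\cal A}}(1-P)\|\leq Ce^{T\Gamma_{\min}/2}$ uniformly in $\tau$, where $C$ denotes constants independent of $\gamma$.
We can thus fix a time $T$ for which this norm is below $e^{T\Gamma}/2$.
\par
We divide the evolution into steps of length $T$.
Within each step, the propagator equals $e^{T{\cal A}}$ and $P$ is constant, up to $O(\gamma)$.
The norms $X_j=\|P\phi\|$ and $Y_j=\|(1-P)\phi\|$ at the $j$th step obey
\begin{eqnarray}
X_{j+1}&=&e^{T\Gamma_j}X_j+O(\gamma)(X_j+Y_j),\cr
Y_{j+1}&\leq&\frac{1}{2}e^{T\Gamma_j}Y_j+O(\gamma)(X_j+Y_j).
\end{eqnarray}
By induction, $Y_j/X_j\leq C[(2/3)^j+\gamma]$.
Each step therefore multiplies $X_j$ by $e^{T\Gamma_j}[1+O(\gamma)]$, and the $O(1/\gamma)$ corrections combine into a factor bounded above and below.
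At the end, $\phi$ is parallel to the right eigenvector up to $O(\gamma)$, which proves Eq.~(\ref{gain}).
\par
If there is no unstable root in the interval, the contour integral gives $\|e^{T{\cal A}}\|\leq C_\epsilon e^{\epsilon T}$ for every $\epsilon>0$.
The same division into steps then shows that $\ln(|\chi|/M)\leq o(1/\gamma)$.
Hence $g_*$ is the sharp boundary for exponential gain under slow loss.
Equation (\ref{gain}) also shows that the $1/\gamma$ dependence of the exponent in Eq.~(\ref{all}) cannot be improved.
\par
{\it Summary}---
We have analyzed the time-dependent transverse spin susceptibility of a polarized Fermi gas with two-body loss at all momenta.
The uniform instability of the non-Hermitian theory is excluded by spin conservation.
In a conserving RPA, it is replaced by an instability at finite wavelength, which the loss induces below the threshold of the closed gas.
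Its threshold, spatial scale, and gain are given by Eqs.~(\ref{gc}), (\ref{band}), and (\ref{gain}).
\par
Only Eqs.~(\ref{Ward}) and (\ref{struct}) are exact for the two-component gas.
The other results hold for the linearized Hartree-Fock equation.
Elastic collisions, which are not weak at $k_\up a\sim1$, tend to restore a thermal distribution and may suppress the effect.
We have also left out the molecular branch and the nonlinear saturation of the texture, so that we do not claim to explain the state observed in Ref.~\cite{Scazza}.
Including collisions in the evolution after a loss pulse would be the next step toward a comparison with experiments.

\begin{thebibliography}{99}
\bibitem{Bloch} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. {\bf 80}, 885 (2008).
\bibitem{Tomita} T. Tomita, S. Nakajima, I. Danshita, Y. Takasu, and Y. Takahashi, Sci. Adv. {\bf 3}, e1701513 (2017).
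\bibitem{FossFeig} M. Foss-Feig, A. J. Daley, J. K. Thompson, and A. M. Rey, Phys. Rev. Lett. {\bf 109}, 230501 (2012).
\bibitem{Sponselee} K. Sponselee {\it et al.}, Quantum Sci. Technol. {\bf 4}, 014002 (2018).
\bibitem{Stoner} E. C. Stoner, Philos. Mag. {\bf 15}, 1018 (1933).
\bibitem{Jo} G.-B. Jo {\it et al.}, Science {\bf 325}, 1521 (2009).
\bibitem{Sanner} C. Sanner {\it et al.}, Phys. Rev. Lett. {\bf 108}, 240404 (2012).
\bibitem{Valtolina} G. Valtolina {\it et al.}, Nat. Phys. {\bf 13}, 704 (2017).
\bibitem{Scazza} F. Scazza {\it et al.}, Phys. Rev. A {\bf 101}, 013603 (2020).
\bibitem{Babadi} M. Babadi {\it et al.}, arXiv:0908.3483.
\bibitem{Pekker} D. Pekker {\it et al.}, Phys. Rev. Lett. {\bf 106}, 050402 (2011).
\bibitem{Sodemann} I. Sodemann, D. A. Pesin, and A. H. MacDonald, Phys. Rev. A {\bf 85}, 033628 (2012).
\bibitem{Conduit} G. J. Conduit and E. Altman, Phys. Rev. A {\bf 83}, 043618 (2011).
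\bibitem{Nakagawa} M. Nakagawa, N. Kawakami, and M. Ueda, Phys. Rev. Lett. {\bf 126}, 110404 (2021).
\bibitem{Yoshida} H. Yoshida and H. Katsura, Phys. Rev. A {\bf 107}, 033332 (2023).
\bibitem{Rosso} L. Rosso, D. Rossini, A. Biella, and L. Mazza, Phys. Rev. A {\bf 104}, 053305 (2021).
\bibitem{Blommel} T. Blommel and V. Vlcek, arXiv:2612.06643.
\bibitem{TI} H. Tajima and K. Iida, arXiv:2004.05577.
\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. {\bf 48}, 119 (1976).
\bibitem{Choi} M.-D. Choi, Illinois J. Math. {\bf 18}, 565 (1974).
\bibitem{Note} This is the usual mean-field limit; cf.\ R. Alicki and J. Messer, J. Stat. Phys. {\bf 32}, 299 (1983).
Introduce flavors $b,c=1,\dots,{\cal N}$, replace $B$ by $B_{bc}=(\psi_{b\dwn}\psi_{c\up}-\psi_{b\up}\psi_{c\dwn})/\sqrt{2{\cal N}+2}$, and sum over $b$ and $c$ in Eq.~(\ref{Lind}).
The original model is the case ${\cal N}=1$.
For a finite number of modes, the flavor-averaged bilinears $\hat\varrho$ commute with each other and obey Eq.~(\ref{HF}) as operators, both up to $O(1/{\cal N})$.
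On their products, ${\cal L}^\dag$ satisfies the Leibniz rule up to terms $\gamma\sum_{bc}\int d^3\bm{x}\,[B_{bc},\hat\varrho]^\dag[B_{bc},\hat\varrho]=O(1/{\cal N})$.
The mean-square deviation $v$ of $\hat\varrho$ from the solution of Eq.~(\ref{HF}) thus obeys $dv/dt\leq C(v+1/{\cal N})$.
For an initial product of identical flavor states, it vanishes as ${\cal N}\rightarrow\infty$ at fixed time and volume.
\bibitem{Penrose} O. Penrose, Phys. Fluids {\bf 3}, 258 (1960).
\bibitem{Note2} At fixed $\alpha$ and $\beta$, these modes satisfy $g^2\chi_\up\chi_\dwn=1$, where $\chi_\up$ and $\chi_\dwn$ are the Lindhard functions of the two seas multiplied by $\alpha$ and $\beta$.
Each is a positive superposition of terms $1/(\nu^2-\omega^2)$ with real $\nu$.
For ${\rm Im}\,\omega>0$, their product is therefore real and positive only if $\omega$ is imaginary.
It is then smaller than its static long-wavelength value $\alpha\beta m^2k_\up k_\dwn/4\pi^4$, which does not exceed $1/g_0^2$.
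\bibitem{Berger} L. Berger, Phys. Rev. B {\bf 54}, 9353 (1996).
\bibitem{Nenciu} G. Nenciu and G. Rasche, J. Phys. A {\bf 25}, 5741 (1992).
\end{thebibliography}
\end{document}
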